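\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Od}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Res}{\mathcal R}

\title{The Sharp Range of Well-Posedness for Nonlinear Schr\"odinger Equations on an Interval with Nonhomogeneous Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

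\begin{abstract}
We study the equation $iu_t+u_{xx}+\lambda|u|^{p-2}u=0$, $p\ge3$, on $(0,L)$ with nonhomogeneous Dirichlet data. For $0\le s<\frac12$, Bona, Sun and Zhang proved local well-posedness in $H^s(0,L)$ when $p\le4$ and the boundary data lie in $H^{(s+1)/2}$. We show that the problem is locally well-posed, with a Lipschitz solution map, if and only if $p\le\frac{6-4s}{1-2s}$ and $(s,p)\ne(0,6)$. This includes every mass-subcritical power in $L^2$ and the scaling-critical power for $s>0$. The index $s=\frac12$ is covered for all $p$. The class of boundary data is enlarged as well. For $s<\frac12$, data of bounded variation are allowed, and any given data in $H^\sigma$, with $\sigma$ above the half-line exponent $\frac{2s+1}4$, are allowed for almost every $L$.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial-boundary-value problem (IBVP)
\begin{equation}\label{ibvp}
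\left\{\begin{array}{l}
iu_t+u_{xx}+\lambda|u|^{p-2}u=0,\qquad x\in(0,L),\ t>0,\\[4pt]
u(x,0)=\phi(x),\qquad u(0,t)=h_1(t),\qquad u(L,t)=h_2(t),
\end{array}\right.
\end{equation}
where $\lambda\in\R\setminus\{0\}$ and $p\ge3$. It describes a wave envelope in a bounded medium that is driven from its ends. For $0\le s<\frac12$, the scaling symmetry of the equation preserves the $\dot H^s$ norm when $p$ equals
\[
p_s=\frac{6-4s}{1-2s}.
\]
We put $p_{1/2}=\infty$.

On a half line, the corresponding problem is locally well-posed in $H^s$, $0\le s<\frac12$, for all $3\le p<p_s$ and boundary data in $H^{(2s+1)/4}$ \cite{BSZ,Holmer}. On an interval, the theorem of Bona, Sun and Zhang \cite[Theorem 1.2]{BSZ} requires $p\le4$ for these values of $s$, although $p_s\ge6$. It also requires boundary data in $H^{(s+1)/2}$, and it omits $s=\frac12$. Our aim is to find the exact range of $p$ on the interval, and to show that the extra boundary regularity is needed only near the Dirichlet eigenvalues.

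Fix $\gamma\in[0,1)$ and let $\B^s$ be the space of functions on $\R$ with finite norm
\begin{equation}\label{Bs}
\|h\|_{\B^s}^2=\int_\R\frac{(1+|\tau|)^{s+1}}{(1+d_L(\tau))^{\gamma}}|\hat h(\tau)|^2d\tau,
\qquad d_L(\tau)=\min_{n\ge1}\Big||\tau|-\frac{n^2\pi^2}{L^2}\Big|.
\end{equation}
For $\gamma=0$ this is $H^{(s+1)/2}(\R)$. Since $d_L(\tau)\le C(1+|\tau|)^{1/2}$, in general
\begin{equation}\label{incl}
H^{\frac{s+1}2}(\R)\subset\B^s\subset H^{\frac{2s+2-\gamma}4}(\R).
\end{equation}
Boundary data given on a bounded time interval are understood to be extended to $\R$. For $s<\frac12$, the data $(\phi,h_1,h_2)$ are taken from
\[
\X_s=H^s(0,L)\times\B^s\times\B^s .
\]
For $s=\frac12$ we impose a compatibility condition. Let $\ell$ be the affine function with $\ell(0)=h_1(0)$ and $\ell(L)=h_2(0)$. In the definition of $\X_{1/2}$, the norm of $\phi$ is replaced by that of $\phi-\ell$ in $H^{1/2}_{00}(0,L)$, the space of functions whose odd $2L$-periodic extension is of class $H^{1/2}$. We write $\Omega_T=(0,L)\times(0,T)$, and $L^{q,r}$ for the Lorentz spaces.

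\begin{theorem}\label{main}
Let $0\le s\le\frac12$ and $0\le\gamma<1$.
\begin{itemize}
\item[(i)] Let $3\le p<p_s$. For every open ball $\V\subset\X_s$ there is $T>0$ such that \eqref{ibvp} has a solution $u\in C([0,T];H^s(0,L))$ for all data in $\V$.
\item[(ii)] Let $0<s<\frac12$ and $p=p_s$. Every point of $\X_s$ has an open neighborhood $\V$ for which the same conclusion holds.
\end{itemize}
In both cases the solution map is Lipschitz from $\V$ to $C([0,T];H^s(0,L))$. The solution satisfies
\begin{equation}\label{aux}
u\in L^p(\Omega_T)\quad\text{if }p<6,\qquad
u\in L^{\frac32(p-2),\,p-2}(\Omega_T)\quad\text{if }p\ge6,
\end{equation}
and it is the only solution that does.
\end{theorem}

No further pair $(s,p)$ can be added, even for zero boundary data.

\begin{theorem}[sharpness]\label{sharp}
Let $0\le s<\frac12$, and suppose that $p>p_s$ or $(s,p)=(0,6)$. There is $c>0$ with the following property. For every $\delta>0$ there are times $t_k\to0$ and bounded solutions $u_k,v_k$ of \eqref{ibvp} on $[0,t_k]$, with $h_1=h_2=0$ and smooth initial values of $H^s$ norm at most $\delta$, such that
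\[
\|u_k(0)-v_k(0)\|_{H^s}\to0,\qquad \|u_k(t_k)-v_k(t_k)\|_{H^s}\ge c\delta .
\]
If $s>0$, one may also arrange that $\|u_k(t_k)\|_{H^s}\to\infty$.
\end{theorem}

Taking $\gamma$ close to $1$ admits discontinuous boundary data. It also brings the boundary regularity arbitrarily close to that of the half line, for almost every length.

\begin{cor}\label{rough}
Let $(s,p)$ be as in Theorem \ref{main}, with $s<\frac12$. The theorem applies to every $\phi\in H^s(0,L)$ in each of the following cases:
\begin{itemize}
\item[(i)] $h_1,h_2$ have compact support and bounded variation, and $L$ is arbitrary;
\item[(ii)] $h_1,h_2\in H^\sigma(\R)$ with $\sigma>\frac{2s+1}4$, and $L$ lies outside a null set that depends on $h_1,h_2$ but not on $\phi$.
\end{itemize}
\end{cor}

In \cite{BSZ}, well-posedness is called unconditional when uniqueness holds among mild solutions (Definition \ref{mild} below). In that sense, \eqref{aux} can be dropped.

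\begin{theorem}[mild solutions]\label{uncond}
Let $s<\frac12$ and $\gamma=0$. The solution in Theorem \ref{main} is a mild solution, and every mild solution with the same data agrees with it on their common time interval.
\end{theorem}

The $L^2$ theory also gives global solutions for either sign of $\lambda$, with large initial data and small forcing.

\begin{theorem}\label{global}
Let $3\le p<6$, $0\le s<\frac12$ and $R>0$. There is $\varepsilon>0$ such that, if $\phi\in H^s(0,L)$ and $h_1,h_2\in H^{(s+1)/2}_{loc}(\R)$ satisfy
\[
\|\phi\|_{L^2}\le R,\qquad
\sum_{j\ge0}\big(\|h_1\|_{H^{1/2}(j,j+2)}+\|h_2\|_{H^{1/2}(j,j+2)}\big)\le\varepsilon,
\]
then the solution belongs to $C([0,\infty);H^s(0,L))$ and $\sup_t\|u(t)\|_{L^2}\le R+1$.
\end{theorem}

Two questions are not decided here. One is whether a solution map that is merely continuous can exist when $s=0$ and $p\ge6$. The other is global existence for large rough boundary data.

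Section 2 reviews earlier work and describes the method. Section 3 contains the local theory, and Section 4 the proof of Theorem \ref{global}. The examples proving Theorem \ref{sharp} are in the Appendices.

\section{Overview}

Rescaling $x$ and $t$ changes $\lambda$ and replaces the norms above by equivalent ones, so we take $L=\pi$ from now on. Set
\[
I=(0,\pi),\quad\T=\R/2\pi\Z,\quad W(t)=e^{it\partial_x^2}\text{ on }\T,\quad a=p-2,\quad F(u)=|u|^au .
\]
The following two statements are contained in \cite[Theorem 1.2]{BSZ}. The first is the one being improved. The second is used only for Theorems \ref{uncond} and \ref{global}.

\begin{thmA}[Bona, Sun, Zhang]
(i) If $0\le s<\frac12$ and $3\le p\le4$, then \eqref{ibvp} is locally well-posed for $\phi\in H^s(I)$ and $h_1,h_2\in H^{(s+1)/2}_{loc}$, with uniqueness in $L^4(\Omega_T)$ and a Lipschitz solution map.

(ii) Let $p\ge3$, $\phi\in H^2(I)$ and $h_1,h_2\in H^{3/2}(\R)$, with $h_1(0)=\phi(0)$ and $h_2(0)=\phi(\pi)$. Then \eqref{ibvp} has a solution in $C([0,T];H^2(I))\cap C^1([0,T];L^2(I))$, where $T>0$ depends only on a bound for the norms of the data.
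\end{thmA}

Later work on nonhomogeneous problems includes the cubic equation on the half line \cite{ET}, subcritical powers on half spaces \cite{FLL}, and a higher-order equation on an interval \cite{MMO}. We know of no extension of the range of $p$ in Theorem A(i).

The restriction $p\le4$ comes from the periodic problem. In Bourgain's theory \cite{Bourgain}, the $L^4$ estimate for $W(t)$ loses no derivatives, whereas the $L^6$ estimate cannot hold without a loss. Critical well-posedness on tori for general mass-supercritical powers was proved by Kwak and Kwon \cite{KK}, using bilinear estimates and specially designed spaces. Recently Deng, Fan, Guo, Guo and Luo \cite{DFGGL} obtained a lossless substitute for the $L^6$ estimate. It is the main external ingredient of this paper.

\begin{thmB}[Deng, Fan, Guo, Guo, Luo]
There is a constant $C$ such that $\|W(t)\psi\|_{L^{6,\infty}(\T\times(0,2\pi))}\le C\|\psi\|_{L^2(\T)}$ for all $\psi\in L^2(\T)$.
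\end{thmB}

Solutions are defined by testing the equation against $\sin nx$. This is equivalent to the integral equation used in \cite[Section 4.2]{BSZ}.

\begin{definition}\label{sol}
A function $u\in C([0,T];L^2(I))\cap L^{p-1}(\Omega_T)$ is a solution of \eqref{ibvp} if $u(0)=\phi$ and, for each $n\ge1$, the coefficient $c_n(t)=\int_Iu(x,t)\sin nx\,dx$ satisfies
\begin{equation}\label{ode}
ic_n'-n^2c_n+n\big(h_1-(-1)^nh_2\big)+\lambda\int_IF(u)\sin nx\,dx=0
\end{equation}
in the sense of distributions on $(0,T)$.
\end{definition}

\begin{definition}[\cite{BSZ}]\label{mild}
A mild solution is a limit in $C([0,T];H^s(I))$ of solutions of class $C([0,T];H^2(I))\cap C^1([0,T];L^2(I))$ whose initial values tend to $\phi$ in $H^s(I)$ and whose boundary values tend to $h_1,h_2$ in $H^{(s+1)/2}(0,T)$.
\end{definition}

Three further ideas lead from Theorem B to Theorem \ref{main}.

First, a weak $L^6$ bound controls a potential $|u|^a$ when it lies in $L^{3/2,1}$, which is smaller than the usual space $L^{3/2}$. Square summability over dyadic frequencies gives exactly this improvement at the critical power, provided $s>0$. No bilinear estimate is then needed.

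Second, we expand the boundary data in half-integer frequencies, which avoid the eigenvalues $n^2$. Grouping the frequencies by their offset from the nearest eigenvalue writes the oscillatory part of the boundary contribution as an absolutely convergent sum of modulated free waves. Theorem B applies to each of them, as in the usual transference argument for Bourgain spaces.

Third, the odd extension of the solution has jumps at the end points, and these are incompatible with $L^{6}$-based regularity of order $s>\frac16$. We therefore extend the boundary contribution without jumps. The nonlinear term is reflected oddly, but it is measured in a dual space in which jumps are harmless.

\section{The Schr\"odinger equation on a finite interval}

Throughout, $0<T\le1$ and $Q_T=\T\times(0,T)$, and constants do not depend on $T$. In this section $K,M,N$ range over $1,2,4,\dots$. If $f$ is defined on $I$ or on $\T$, then $\Od f$ denotes the odd periodic extension of $f|_I$. The map $\Od:H^s(I)\to H^s(\T)$ is bounded for $0\le s<\frac12$. For $\frac12<s<1$ it is bounded on functions vanishing at both end points \cite[Chapter 1]{LM}.

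\subsection{Linear estimates}

Introduce the Banach spaces
\[
X=C([0,T];L^2(\T))\cap L^{6,\infty}(Q_T),\qquad Y=L^{6/5,1}(Q_T),\qquad Z=L^{3a/2,\,a}(Q_T).
\]
The norms of $Y$ and $Z$ are absolutely continuous: the norm of a fixed function over a time interval tends to zero with the length of the interval. H\"older's inequality in Lorentz spaces \cite{ONeil} gives $\|Vz\|_Y\le C\|V\|_{L^{3/2,1}}\|z\|_{L^{6,\infty}}$. Since $\||f|^a\|_{L^{3/2,1}}\le C\|f\|_Z^a$ and $|f|^{a-1}|g|\le|f|^a+|g|^a$, homogeneity yields
\begin{equation}\label{holder}
\big\||f|^{a-1}gz\big\|_Y\le C\|f\|_Z^{a-1}\|g\|_Z\|z\|_{L^{6,\infty}} .
\end{equation}

Let $\Delta_yu(x,t)=u(x+y,t)-u(x,t)$. For $E=X$ or $Y$ and $0<s<1$, define the Banach space $E^s$ by
\[
\|u\|_{E^s}=\|u\|_E+\Big(\sum_NN^{2s}\omega_E(u,1/N)^2\Big)^{1/2},
\qquad \omega_E(u,r)=\sup_{|y|\le r}\|\Delta_yu\|_E ,
\]
and put $E^0=E$. Multiplication by a Lipschitz function $\rho(x)$ is bounded on $E^s$, because
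\[
\omega_E(\rho u,r)\le\|\rho\|_\infty\,\omega_E(u,r)+r\|\rho'\|_\infty\|u\|_E .
\]

Let $P_N$ be smooth Littlewood--Paley projections in $x$, with $\sum_NP_N=1$. For $N\ge2$ the kernel of $P_N$ has mean zero, and its modulus has bounded integral against $1+N|y|$. As $\omega_E(u,r)\le(1+Nr)\omega_E(u,1/N)$, it follows that $\|P_Nu\|_E\le C\omega_E(u,1/N)$. Hence
\begin{equation}\label{LP}
\sum_NN^{2s}\|P_Nu\|_E^2\le C\|u\|_{E^s}^2\qquad(0<s<1).
\end{equation}
In particular $X^s\subset C([0,T];H^s(\T))$.

\begin{lemma}\label{embed}
For $(s,p)$ as in Theorem \ref{main},
\[
\|u\|_Z\le CT^\theta\|u\|_{X^s},
\]
where $\theta>0$ in case (i) and $\theta=0$ in case (ii).
\end{lemma}

\begin{proof}
Let $0<s<\frac12$, $q=6/(1-2s)$ and $\alpha_N=N^s\|P_Nu\|_X$. By Bernstein's inequality,
\[
\max\big(\|P_Nu\|_{L^{6,\infty}},\,N^{-1/2}\|P_Nu\|_{L^\infty}\big)\le C\alpha_N\,(N^{-1/2})^{2s}.
\]
The sequence $(\alpha_N)$ is square summable by \eqref{LP}. The $J$-method of real interpolation \cite[Sections 3.2, 3.3 and 5.3]{BL} therefore gives
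\[
X^s\subset(L^{6,\infty},L^\infty)_{2s,2}=L^{q,2}.
\]
If $p=p_s$, then $q=3a/2$ and $a>4$, so $L^{q,2}\subset Z$. If $p<p_s$, then $q>3a/2$ and $\|u\|_Z\le CT^{\frac2{3a}-\frac1q}\|u\|_{L^{q,\infty}}$. This last inequality, with $q=6$, also settles $s=0$. For $s=\frac12$, use $X^{1/2}\subset X^{s'}$ with $s'<\frac12$ so large that $p<p_{s'}$.
\end{proof}

\begin{lemma}\label{odd}
The operator $\Od$ is bounded on $Y^s$ for $0\le s<\frac34$.
\end{lemma}

\begin{proof}
The case $s=0$ is clear. Reflection is an isometry of $Y^s$, so it suffices to consider multiplication by $\mathbf 1_I$. If $S_N$ is the set of points of $\T$ within distance $1/N$ of $\{0,\pi\}$, then
\[
\omega_Y(\mathbf 1_If,1/N)\le\omega_Y(f,1/N)+\|\mathbf 1_{S_N}f\|_Y .
\]
Let $\tilde P_K$ be a slightly wider projection with $\tilde P_KP_K=P_K$. By the inequalities of H\"older and Bernstein, $\mathbf 1_{S_N}\tilde P_K$ has norm at most $C\min(1,K/N)^{1/r}$ on $L^r(Q_T)$. Real interpolation between $r=1$ and $r=\frac43$ bounds its norm on $Y$ by $C\min(1,K/N)^{3/4}$. Thus
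\[
N^s\|\mathbf 1_{S_N}f\|_Y\le C\sum_K(N/K)^s\min(1,K/N)^{3/4}\,K^s\|P_Kf\|_Y .
\]
For $0<s<\frac34$, Schur's test and \eqref{LP} complete the proof.
\end{proof}

Write $\D f(t)=\int_0^tW(t-t')f(t')\,dt'$. For $f\in L^1(Q_T)$ this is defined through the Fourier coefficients in $x$.

\begin{proposition}\label{strich}
For $0\le s<1$,
\[
\|W(t)\psi\|_{X^s}\le C\|\psi\|_{H^s(\T)},\qquad\|\D f\|_{X^s}\le C\|f\|_{Y^s}.
\]
\end{proposition}

\begin{proof}
Both operators commute with $\Delta_y$, and the construction of $E^s$ applied to $L^2(\T)$ produces $H^s(\T)$. So we may take $s=0$. The first bound is then Theorem B. By duality, for every interval $J\subset[0,T]$,
\begin{equation}\label{dual}
\Big\|\int_JW(-t')f(t')\,dt'\Big\|_{L^2(\T)}\le C\|\mathbf 1_Jf\|_Y .
\end{equation}
This gives the bound for $\D f$ in $C([0,T];L^2)$.

For the weak $L^6$ bound we adapt the argument of Christ and Kiselev \cite{CK}. The sets $A_j=\{2^{j-1}<|f|\le2^j\}$ satisfy $\sum_j2^j|A_j|^{5/6}\le C\|f\|_Y$, and $L^{6,\infty}$ is normable. It is therefore enough to prove that $\|\D f\|_{L^{6,\infty}}\le C|A|^{5/6}$ when $|f|\le\mathbf 1_A$.

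By repeated bisection, divide $[0,T]$ into consecutive intervals $J_{k,j}$, $0\le j<2^k$, with $|A\cap(\T\times J_{k,j})|=2^{-k}|A|$. Then
\[
\D f(t)=\sum_{k\ge1}\ \sum_{j\text{ even}}\mathbf 1_{J_{k,j+1}}(t)\,W(t)\int_{J_{k,j}}W(-t')f(t')\,dt' .
\]
Indeed, the remainder after $k$ generations is at each time an integral over part of one $J_{k,j}$, so it tends to zero in $L^\infty_tL^2_x$ by \eqref{dual}. By Theorem B and \eqref{dual}, each term of generation $k$ has weak $L^6$ norm at most $C(2^{-k}|A|)^{5/6}$. These terms have disjoint supports, so their distribution functions add. Their sum thus has norm at most $C2^{k/6}(2^{-k}|A|)^{5/6}$, which is summable in $k$.
\end{proof}

\subsection{The linear boundary-value problem}

\begin{proposition}\label{lift}
There is a linear operator $\Hh$, bounded from $\B^s$ to $X^s$ for every $0\le s<1$, such that the restriction of $\Hh h$ to $\Omega_T$ satisfies \eqref{ode} with $\lambda=0$, $h_1=h$ and $h_2=0$. Moreover,
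\begin{equation}\label{compat}
\big\|\Od\big[\Hh h(\cdot,0)-h(0)(1-x/\pi)\big]\big\|_{H^{1/2}(\T)}\le C\|h\|_{\B^{1/2}} .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[0,1]$, and expand on $(-\pi,\pi)$
\[
\chi h=\sum_{k\in\Z+\frac12}g_ke^{-ikt},\qquad
g_k=\frac1{4\pi^2}\int_\R\hat\chi(-k-\tau)\hat h(\tau)\,d\tau .
\]
The weight $w$ in \eqref{Bs} satisfies $w(k)\le(1+|k+\tau|)^3w(\tau)$, because $d_\pi$ is even and $1$-Lipschitz. The Cauchy--Schwarz inequality and the rapid decay of $\hat\chi$ then give
\begin{equation}\label{sample}
\sum_kw(k)|g_k|^2\le C\|h\|_{\B^s}^2 .
\end{equation}

For $k>0$, let $n_k\ge1$ be the integer nearest to $\sqrt k$, and put
\[
\xi_k=\sqrt k-n_k\in(-\tfrac12,\tfrac12),\qquad m_k=k-n_k^2\in\Z+\tfrac12 .
\]
Then
\begin{equation}\label{denom}
|\sin\pi\sqrt k|\ge2|\xi_k|\ge\frac{|m_k|}{2n_k},\qquad 1+d_\pi(k)\le3|m_k| .
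\end{equation}
Let $\rho$ be the periodic Lipschitz function equal to $\pi-|x|$ on $[-\pi,\pi]$. Define $\Hh h=\sum_kg_ke^{-ikt}U_k(x)$, where
\[
U_k(x)=\frac{\sin\big(n_k(\pi-x)+\xi_k\rho(x)\big)}{\sin\pi\sqrt k}\quad(k>0),\qquad
U_k(x)=\frac{\sinh\big(|k|^{1/2}\rho(x)\big)}{\sinh\big(|k|^{1/2}\pi\big)}\quad(k<0).
\]
Each $U_k$ is Lipschitz on $\T$. It satisfies $U_k''=-kU_k$ on $I$, with $U_k(0)=1$ and $U_k(\pi)=0$. So each term of the series is a classical solution of the linear equation in $\Omega_T$, with boundary values $g_ke^{-ikt}$ and $0$.

We shall bound finite sums of these terms in $X^s$ by the square root of the corresponding part of the sum in \eqref{sample}. The series then converges in $X^s$, and \eqref{ode} passes to the limit.

\emph{Positive frequencies.} Write the sine in terms of exponentials and expand $e^{\pm i\xi_k\rho}$ in a power series. This gives
\[
\sum_{k>0}g_ke^{-ikt}U_k=\sum_\pm\sum_{m\in\Z+\frac12}\sum_{j\ge0}\frac{(\pm i\rho)^j}{j!}\,e^{-imt}\,W(t)\psi^\pm_{m,j},
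\]
where
\[
\psi^\pm_{m,j}=\pm\frac1{2i}\sum_{k:\,m_k=m}\frac{(-1)^{n_k}\xi_k^jg_k}{\sin\pi\sqrt k}\,e^{\mp in_kx}.
\]
For fixed $m$, distinct $k$ have distinct $n_k$. By \eqref{denom},
\[
\|\psi^\pm_{m,j}\|_{H^s}^2\le\frac C{m^2}\sum_{m_k=m}k^{s+1}|g_k|^2\le C|m|^{\gamma-2}\sum_{m_k=m}w(k)|g_k|^2 .
\]
Multiplication by $e^{-imt}$ is an isometry of $X^s$, and multiplication by $\rho^j$ has norm at most $C^j$. Apply Proposition \ref{strich}, sum in $j$, and use the Cauchy--Schwarz inequality in $m$. Since $\sum_m|m|^{\gamma-2}<\infty$, the required bound follows.

\emph{Negative frequencies.} Let $H_M$ be the sum of the terms with $k<0$ and $M/2\le|k|^{1/2}<M$. There are $O(M^2)$ of them. Let $b_M$ be the $\ell^2$ norm of their coefficients $g_k$. For these $k$ and $|x|\le\pi$ we have $|U_k|+M^{-1}|U_k'|\le Ce^{-M|x|/2}$. The Cauchy--Schwarz inequality and orthogonality in $t$ give
\[
|H_M(x,t)|\le CMb_Me^{-M|x|/2},\qquad\|H_M(x,\cdot)\|_{L^2(0,T)}\le Cb_Me^{-M|x|/2}.
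\]
Consequently $H_M$ has norm at most $CM^{1/2}b_M$ in both $L^\infty_tL^2_x$ and $L^6(Q_T)$. The same holds for $M^{-1}\partial_xH_M$, so $\omega_X(H_M,r)\le C\min(1,Mr)M^{1/2}b_M$. Since $w(k)\ge cM^{2s+2-\gamma}$ on this block,
\[
\|H_M\|_{X^s}\le CM^{s+\frac12}b_M\le CM^{\frac{\gamma-1}2}\Big(\sum_kw(k)|g_k|^2\Big)^{1/2}.
\]
This is summable in $M$.

\emph{Proof of \eqref{compat}.} If $\gamma/2<s<1$, then $h(0)$ is controlled by \eqref{incl}, and the function in brackets has $H^s(I)$ norm at most $C\|h\|_{\B^s}$. If $s>\frac12$, it also vanishes at both end points, since the series converges uniformly. Its odd extension therefore defines a bounded map $\B^s\to H^s(\T)$ for $s$ on either side of $\frac12$. The spaces $\B^s$ are weighted $L^2$ spaces on the Fourier side and form an interpolation scale. Interpolation gives \eqref{compat}.
\end{proof}

For $(\phi,h_1,h_2)\in\X_s$, $0\le s\le\frac12$, set
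\[
H(x,t)=\Hh h_1(x,t)+\Hh h_2(\pi-x,t),\qquad u_0=H+W(t)\,\Od\big(\phi-H(\cdot,0)\big).
\]
Propositions \ref{strich} and \ref{lift} show that
\begin{equation}\label{linear}
\|u_0\|_{X^s}\le C\|(\phi,h_1,h_2)\|_{\X_s}.
\end{equation}
The group $W(t)$ multiplies the $n$th sine coefficient of an odd function by $e^{-in^2t}$. Hence \eqref{ode} and the initial condition are together equivalent to the identity
\begin{equation}\label{duhamel}
u=\Gamma u:=u_0+i\lambda\D\Od F(u)
\end{equation}
on $\Omega_T$, understood as an equality of sine coefficients.

\begin{remark}\rm
The condition $\gamma<1$ is necessary for \eqref{linear}. Take $s<\frac12$, $\phi=0$, $h_2=0$ and $\lambda=0$. Then \eqref{ode} gives $n^s|c_n(T)|=n^{s+1}|\int_0^Te^{in^2t}h_1\,dt|$. For large $n$, the squared norm of this functional on $\B^s$ is at least $c\int_1^{n/2}r^{\gamma-2}\sin^2(Tr/2)\,dr$. This is unbounded in $n$ when $\gamma\ge1$.
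\end{remark}

\subsection{The nonlinear problem}

The nonlinearity is estimated by finite differences, as in the Cauchy theory of Cazenave and Weissler \cite{CW}.

\begin{lemma}\label{nonlin}
Let $0\le s<1$, $u,v\in X^s\cap Z$ and $\zeta=\|u\|_Z+\|v\|_Z$. Then
\[
\|F(u)-F(v)\|_{Y^s}\le C\zeta^a\|u-v\|_{X^s}+C\zeta^{a-1}\|u-v\|_Z\|v\|_{X^s}.
\]
\end{lemma}

\begin{proof}
Since $a\ge1$, the real derivative of $F$ satisfies
\[
|DF(z)|\le C|z|^a,\qquad|DF(z)-DF(z')|\le C(|z|+|z'|)^{a-1}|z-z'|.
\]
The first bound and \eqref{holder} give
\begin{equation}\label{zero}
\|F(u)-F(v)\|_Y\le C\zeta^a\|u-v\|_{L^{6,\infty}} .
\end{equation}
Next write $\Delta_yF(u)=\int_0^1DF(u+\sigma\Delta_yu)\,d\sigma\,\Delta_yu$ and subtract the same formula for $v$. This yields
\[
|\Delta_y(F(u)-F(v))|\le Cf^a|\Delta_y(u-v)|+Cf^{a-1}g\,|\Delta_yv|,
\]
where $f$ is the sum of $|u|+|v|$ and its translate by $y$, and $g$ is the sum of $|u-v|$ and its translate. Apply \eqref{holder}, take the supremum over $|y|\le1/N$, multiply by $N^s$, and take the $\ell^2$ norm in $N$.
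\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and Lipschitz dependence.} We solve \eqref{duhamel} on all of $Q_T$. Suppose that
\begin{equation}\label{small}
\|u_0\|_{X^s}\le A,\qquad\|u_0\|_Z\le\eta,\qquad\eta^a+\eta^{a-1}T^\theta A\le c_0,
\end{equation}
where $c_0=c_0(s,p,\lambda)$ is small. The set
\[
S=\{u\in X^s:\ \|u\|_{X^s}\le2A,\ \|u\|_Z\le2\eta\}
\]
is closed in $X^s$. For $u,v\in S$, Proposition \ref{strich} and Lemmas \ref{embed}, \ref{odd} and \ref{nonlin} give
\begin{align*}
\|\Gamma u-u_0\|_{X^s}&\le C\eta^aA\le A,\\
\|\Gamma u-u_0\|_Z&\le CT^\theta\eta^aA\le\eta,\\
\|\Gamma u-\Gamma v\|_{X^s}&\le C(\eta^a+\eta^{a-1}T^\theta A)\|u-v\|_{X^s}\le\tfrac12\|u-v\|_{X^s}.
\end{align*}
Thus $\Gamma$ has a fixed point in $S$. Its restriction to $\Omega_T$ is a solution in $C([0,T];H^s(I))$. It satisfies \eqref{aux} because it lies in $L^{6,\infty}\cap Z$. If two linear solutions $u_0,v_0$ obey \eqref{small}, the fixed points satisfy $\|u-v\|_{X^s}\le2\|u_0-v_0\|_{X^s}$. By \eqref{linear}, the solution map is Lipschitz.

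It remains to arrange \eqref{small} on $\V$. In case (i), \eqref{linear} provides $A$. Take $\eta=CT^\theta A$ from Lemma \ref{embed}, and then take $T$ small.

In case (ii), fix the data and let $A$ be larger than $\|u_0\|_{X^s}$ computed with $T=1$. Since $a>1$, we can choose $\eta$ to satisfy the last inequality in \eqref{small}. By absolute continuity of the norm, $\|u_0\|_Z\le\eta/2$ for small $T$. By \eqref{linear} and Lemma \ref{embed}, \eqref{small} then holds on a neighborhood of the data.

\emph{Uniqueness.} This part applies to every $p\ge3$. Let $u,v$ be solutions with the same data that satisfy \eqref{aux} and agree up to time $t_0\ge0$. Then $u-v=i\lambda\D\Od(F(u)-F(v))$. In what follows, norms are taken over $I\times(t_0,t_0+\tau)$.

If $p<6$, then $L^{p/(p-1)}\subset L^{6/5,1}$ and $L^{6,\infty}\subset L^p$. Proposition \ref{strich} gives
\[
\|u-v\|_{L^p}\le C(\|u\|_{L^p}+\|v\|_{L^p})^a\|u-v\|_{L^p}.
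\]
If $p\ge6$, then $L^{3a/2,a}\subset L^{6,\infty}$, and \eqref{zero} gives
\[
\|u-v\|_{L^{6,\infty}}\le C(\|u\|_{L^{3a/2,a}}+\|v\|_{L^{3a/2,a}})^a\|u-v\|_{L^{6,\infty}}.
\]
In either case, $u=v$ up to time $t_0+\tau$ when $\tau$ is small. By continuity in $L^2$, they agree on their whole common interval.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rough}]
It suffices to show that $h=h_1,h_2$ belong to $\B^s$ for some $\gamma<1$.

In case (i), $|\hat h(\tau)|\le C(1+|\tau|)^{-1}$. The integral of $(1+d_\pi)^{-\gamma}$ over $[n^2,(n+1)^2]$ is $O(n^{1-\gamma})$. Hence $\|h\|_{\B^s}^2\le C\sum_nn^{2s-1-\gamma}$, which is finite for $2s<\gamma<1$.

In case (ii), restore the parameter $L$ and choose $\gamma<1$ with $(2s+2-\gamma)/4\le\sigma$. We have
\[
d_L(\tau)\ge\frac\pi L\,|\tau|^{1/2}\operatorname{dist}\big(L|\tau|^{1/2}/\pi,\Z\big),
\]
and $\operatorname{dist}(\cdot,\Z)^{-\gamma}$ is periodic and locally integrable. So for each compact interval $J\subset(0,\infty)$,
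\[
\int_J(1+d_L(\tau))^{-\gamma}dL\le C_J(1+|\tau|)^{-\gamma/2}.
\]
By Fubini's theorem, $\int_J\|h\|_{\B^s}^2\,dL\le C_J\|h\|_{H^\sigma}^2$. The integrand is therefore finite for almost every $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uncond}]
Consider a mild solution. The approximating solutions in Definition \ref{mild} are bounded, so they satisfy \eqref{aux}. Their boundary values can be extended to $\R$ so that their data converge in $\X_s$ to the given data. These data eventually lie in $\V$. Uniqueness and Lipschitz dependence then identify the mild solution with the solution of Theorem \ref{main}.

For the converse, note that data with $h_1,h_2\in C_c^\infty(\R)$ and $\phi-\ell\in C_c^\infty(I)$ are dense in $\X_s$. It suffices to show that the solution $u$ with such data in $\V$ is of class $H^2$ on all of $[0,T]$. By Theorem A(ii) and uniqueness, this holds for a short time, and it persists as long as $\|u(t)\|_{H^2}$ stays bounded.

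The function $z=u(\cdot,\cdot+\tau)-u$ has initial and boundary data of size $O(\tau)$ in $\X_0$. Applying \eqref{linear}, \eqref{duhamel} and \eqref{zero} on $\Omega_{T-\tau}$ gives
\[
\|z\|_{L^\infty_tL^2_x}+\|z\|_{L^{6,\infty}}\le O(\tau)+C\eta^a\|z\|_{L^{6,\infty}}.
\]
The last term is absorbed because $c_0$ is small. Letting $\tau\to0$ bounds $u_t$ in $L^\infty(0,T;L^2(I))$. The equation now gives
\begin{equation}\label{H2}
\|u(t)\|_{H^2}\le C+C\|F(u(t))\|_{L^2}
\end{equation}
on the interval of $H^2$ existence, with constants depending on the data.

Let $r=\max(2,a/2)$. Since $r\le2/(1-2s)$, the set $u([0,T])$ is compact in $L^r(I)$. So for each $\epsilon>0$ there is $B$ such that $\int_{|u|>B}|u|^rdx\le\epsilon$ for all $t$. Use the Gagliardo--Nirenberg inequality
\[
\|u\|_{L^\infty}^{3r+2}\le C\|u\|_{H^2}^2\|u\|_{L^r}^{3r}
\]
and the fact that $0<2a+2-r\le3r+2$. They give
\[
\|F(u)\|_{L^2}^2\le\pi B^{2a+2}+\epsilon\|u\|_{L^\infty}^{2a+2-r}\le C_\epsilon+C\epsilon\|u\|_{H^2}^2 .
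\]
For small $\epsilon$, this and \eqref{H2} bound $\|u(t)\|_{H^2}$.
\end{proof}

\section{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{global}]
Take $\gamma=0$. Since $p<6$, Theorem \ref{main}(i) applies with $s=0$. Let $T_0\le1$ be an existence time for the ball of radius $R+2$ about the origin of $\X_0$.

We first check that $H^s$ regularity persists on $[0,T_0]$, after decreasing $T_0$ by an amount independent of the $\X_s$ norm of the data. The iterates $u_{k+1}=\Gamma u_k$ converge geometrically in $X$, hence in $Z$, and they satisfy $\|u_k\|_Z\le2\eta$. If $T_0$ is small, then so is $\eta$, and Lemma \ref{nonlin} gives
\[
\|u_{k+1}\|_{X^s}\le\|u_0\|_{X^s}+\tfrac12\|u_k\|_{X^s}.
\]
So the iterates are bounded in $X^s$. The same lemma then gives
\[
\|u_{k+1}-u_k\|_{X^s}\le\tfrac12\|u_k-u_{k-1}\|_{X^s}+C\|u_0\|_{X^s}\|u_k-u_{k-1}\|_Z .
\]
Summing in $k$ shows that they converge in $X^s$.

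Solutions with zero boundary data conserve the $L^2$ norm. This is clear for $H^2$ solutions, and the general case follows from the approximation in the proof of Theorem \ref{uncond}.

Now solve successively from the times $t_k=kT_0$. At each step, extend the boundary data from $(t_k,t_k+1)$ to $\R$ by an operator bounded on both $H^{1/2}$ and $H^{(s+1)/2}$. Suppose that $\|u(t_k)\|_{L^2}\le R+1$ and that $\varepsilon$ is small. Compare $u$ with the solution that has the same value at $t_k$ and zero boundary data. Lipschitz dependence gives
\[
\sup_{[t_k,t_{k+1}]}\|u(t)\|_{L^2}\le\|u(t_k)\|_{L^2}+C\sum_{l=1,2}\|h_l\|_{H^{1/2}(t_k,t_k+1)}.
\]
The increments sum to at most $C(1+1/T_0)\varepsilon$. For small $\varepsilon$ this is less than $1$, and the iteration continues indefinitely.
\end{proof}

\section{Appendices}

The following two examples prove Theorem \ref{sharp}. The initial values constructed have norm at most $C\delta$, with $C$ independent of $\delta$, which is sufficient.

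\subsection{Appendix 1: supercritical powers}

Let $p>p_s$, so that $a(\frac12-s)>2$ and $a>4$. We use the small-dispersion method of Christ, Colliander and Tao \cite{CCT}. Fix a nonzero $\psi\in C_c^\infty(0,1)$ with $\psi\ge0$ and $\psi'\ne0$ almost everywhere on $\{\psi>0\}$.

For large $N$, put $B=\delta N^{1/2-s}$ and $u(x,t)=Bv(Nx,B^at)$. The problem becomes
\[
iv_\tau+\nu v_{yy}+\lambda F(v)=0\quad\text{on }(0,N\pi),\qquad\nu=N^2B^{-a},
\]
with zero boundary values. Note that $\nu\to0$ as $N\to\infty$. For $1\le b\le2$, let $v_b$ be the solution with initial value $b\psi$, and let $u_b$ be the corresponding solution of \eqref{ibvp}. The function
\[
z_b(y,\tau)=b\psi(y)\exp\big(i\lambda\tau b^a\psi(y)^a\big)
\]
solves the rescaled equation up to the error $\nu\partial_y^2z_b$, which is $O(\nu)$ in $H_0^1$ on bounded time intervals. The Dirichlet group is unitary on $H^1_0(0,N\pi)$, and $F$ is Lipschitz on bounded subsets of that space, uniformly in $N$. Fix $A\ge1$. By Gronwall's inequality, $v_b$ exists on $[0,A]$ for large $N$, and
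\[
\sup_{0\le\tau\le A}\|v_b-z_b\|_{H^1}\to0\qquad(N\to\infty).
\]

Take $b^a=1+1/A$. The initial values of $u_1$ and $u_b$ have $H^s$ norms at most $C\delta$, and they differ by at most $C\delta/A$. Let $r=2/(1-2s)$ and $t_*=AB^{-a}$. By Sobolev's inequality, as $N\to\infty$,
\[
C\|u_b(t_*)-u_1(t_*)\|_{H^s}\ge\delta\|v_b(A)-v_1(A)\|_{L^r}\longrightarrow\delta\big\|\psi\,(be^{i\lambda\psi^a}-1)\big\|_{L^r}.
\]
The last norm has a positive limit as $A\to\infty$. Letting $A\to\infty$, with $N$ sufficiently large in terms of $A$, gives the required sequences.

Finally, let $s>0$. As $A\to\infty$, the functions $z_1(A)$ tend weakly to zero in $L^2(0,1)$ by the Riemann--Lebesgue lemma, while their $L^2$ norm is constant. By Rellich's theorem, their Gagliardo $H^s(0,1)$ seminorms tend to infinity. The seminorm of $u_1(t_*)$ on $(0,1/N)$ equals $\delta$ times that of $v_1(A)$ on $(0,1)$. This proves the last assertion of Theorem \ref{sharp}. \hfill$\Box$

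\subsection{Appendix 2: the quintic equation in $L^2$}

Let $(s,p)=(0,6)$. For the periodic problem, Kishimoto \cite{Kishimoto} showed that the solution map is not $C^5$. For the cubic equation on $\T^2$, Herr and Kwak \cite{HK} disproved uniform continuity by means of a resonant phase rotation. We produce such a rotation within the class of odd functions, starting from maximizers of the $L^6$ norm. In this appendix, the measures on $\T$ and $\T^2$ are normalized.

\emph{Step 1: an approximate eigenfunction.} Let $K_N$ be the maximum of $\|W(t)f\|_{L^6(\T^2)}$ over odd $f$ with $\|f\|_{L^2}=1$ and spectrum in $[-N,N]$. If the spectrum of $g$ lies in $N$ consecutive integers, then
\begin{equation}\label{block}
\|W(t)g\|_{L^6(\T^2)}\le CK_N\|g\|_{L^2}.
\end{equation}
Indeed, by Galilean invariance we may assume that the spectrum lies in $[1,N]$. Then $g$ is the Riesz projection of $g(x)-g(-x)$, and that projection is bounded on $L^6$.

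Bourgain \cite{Bourgain} proved that the best $L^2\to L^6$ constant for arbitrary functions with $N$ consecutive frequencies is unbounded in $N$, and is $O(N^\epsilon)$ for every $\epsilon>0$. By \eqref{block}, the nondecreasing sequence $K_N$ has both properties. Hence there is a sequence of $N$ along which $K_N\to\infty$ and $K_{5N}/K_N\to1$.

Let $f$ be a maximizer for $K_N$, and let $\mu=K_N^6$. Define
\[
G(\sigma,g)=W(-\sigma)F(W(\sigma)g),\qquad\Res(g)=\frac1{2\pi}\int_0^{2\pi}G(\sigma,g)\,d\sigma .
\]
The function $\Res(f)$ is odd, has spectrum in $[-5N,5N]$, and satisfies $\langle\Res(f),f\rangle=\mu$. Duality and H\"older's inequality give $\|\Res(f)\|_{L^2}\le K_N^5K_{5N}$. Therefore
\begin{equation}\label{eigen}
\|\Res(f)-\mu f\|_{L^2}^2=\|\Res(f)\|_{L^2}^2-\mu^2\le\mu^2\epsilon_N^2,
\qquad\epsilon_N^2:=\frac{K_{5N}^2}{K_N^2}-1\to0 .
\end{equation}

\emph{Step 2: the resonant flow.} Let $\|g\|_*=\sum_{j\in\Z}\|\Pi_jg\|_{L^2}$, where $\Pi_j$ projects onto the block of frequencies $(jN,(j+1)N]$. The map $\Res$ is the diagonal of a real five-linear map. If each of its five arguments has spectrum in one block, the output meets at most six blocks. Thus \eqref{block}, H\"older's inequality and duality bound the five-linear map by $C\mu$ in the norm $\|\cdot\|_*$. It follows that
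\begin{equation}\label{lip}
\|\Res(g)-\Res(\tilde g)\|_*\le C\mu(\|g\|_*+\|\tilde g\|_*)^4\|g-\tilde g\|_*,
\end{equation}
with $C$ independent of $N$. Also $\|f\|_*\le C$, and \eqref{eigen} gives $\|\Res(f)-\mu f\|_*\le C\mu\epsilon_N$.

For $1\le b\le2$, let $z_b$ solve $z'=i\lambda\Res(z)$ with $z(0)=b\delta f$. Fix a large $A$ and put $t_*=A/(\mu\delta^4)$. The function $b\delta e^{i\lambda\mu b^4\delta^4t}f$ solves the same equation up to an error of size $C\mu\delta^5\epsilon_N$. By \eqref{lip} and Gronwall's inequality, $z_b$ exists on $[0,t_*]$ for large $N$ in our sequence, and
\begin{equation}\label{rot}
\big\|z_b(t_*)-b\delta e^{i\lambda Ab^4}f\big\|_*\le C_A\,\delta\,\epsilon_N .
\end{equation}

\emph{Step 3: averaging.} Fix $N$. Then $\|\cdot\|_*$ is equivalent to the norm of the Wiener algebra. On that space, $G(\sigma,g)$ is continuous, $2\pi$-periodic in $\sigma$, and Lipschitz in $g$ on bounded sets, uniformly in $\sigma$. For a positive integer $m$, let $z_{b,m}$ solve
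\[
z'=i\lambda G(m^2t,z),\qquad z(0)=b\delta f .
\]
Approximating $z_b$ uniformly by step functions shows that
\[
\sup_{t\le t_*}\Big\|\int_0^t\big[G(m^2t',z_b(t'))-\Res(z_b(t'))\big]dt'\Big\|_*\to0\qquad(m\to\infty).
\]
By Gronwall's inequality again, $z_{b,m}$ exists on $[0,t_*]$ for large $m$ and converges to $z_b$ uniformly there.

The function $u_b(x,t)=[W(m^2t)z_{b,m}(t)](mx)$ is a continuous, odd, periodic solution of the quintic equation. Its restriction to $I$ is thus a bounded solution of \eqref{ibvp} with $h_1=h_2=0$ and initial value $b\delta f(mx)$.

Choose $b^4=1+\pi/(|\lambda|A)$. The phases in \eqref{rot} for this $b$ and for $b=1$ are then opposite. Both $W$ and the substitution $x\mapsto mx$ preserve the $L^2(\T)$ norm. Hence, for $N$ and then $m$ large,
\[
\|u_b(0)-u_1(0)\|_{L^2}=(b-1)\delta,\qquad\|u_b(t_*)-u_1(t_*)\|_{L^2}\ge\delta .
\]
Let $A\to\infty$, choosing $N$ so large that also $t_*\le1/A$. This completes the proof of Theorem \ref{sharp}. \hfill$\Box$

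\end{document}
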